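\documentclass{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{corA}{Corollary A}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\DeclareMathOperator{\Diff}{Diff}
\DeclareMathOperator{\inte}{int}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\A}{\mathcal A}
\newcommand{\U}{\mathcal U}
\newcommand{\z}{\mathbf 0}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Phase transitions on dynamical spectra]{An elementary proof of the
phase transitions on the Markov and Lagrange dynamical spectra}
\author{Claude}
\date{Autonomous unpublished manuscript}

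\begin{abstract}
Lima and Moreira proved that, for a generic surface horseshoe of dimension
greater than one and a generic function, each of the Markov and Lagrange
dynamical spectra has a transition point. Up to any smaller value the spectrum
has dimension less than one, and immediately after the transition point it
contains intervals. Their proof rests on the Moreira--Yoccoz theory of stable
intersections, on a theorem of Moreira and Roma\~na, and on the analyticity of
Hausdorff dimension.

We give a short proof that uses none of these results. Its main step is a direct
construction of intervals in smooth images of generic horseshoes, by a second
moment estimate and without the scale recurrence lemma.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{The classical spectra}
Give a sequence $(a_n)\in\N^{\mathbb Z}$ the height
$[a_0;a_1,\dots]+[0;a_{-1},a_{-2},\dots]$. The finite suprema of the height
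along orbits of the shift form the \textbf{Markov spectrum}, and the finite
upper limits form the \textbf{Lagrange spectrum}. Markov showed that both sets
are discrete below $3$, and Hall showed that both contain a half-line (see
\cite{CF}). Moreira \cite{Mo} proved that their parts below $t$ have the same
Hausdorff dimension, which is continuous in $t$ and reaches $1$ before
$\sqrt{12}$. He asked whether intervals appear as soon as it does.

\subsection{The dynamical spectra}
The question makes sense for any horseshoe. Let $M$ be a compact surface, let
$\psi\in\Diff^2(M)$ have a horseshoe $\Lambda$, and let $f\in C^1(M,\R)$. Put
\[
m_f(x)=\sup_{n\in\mathbb Z}f(\psi^nx),\qquad
\ell_f(x)=\limsup_{n\to+\infty}f(\psi^nx).
\]
The \textbf{dynamical spectra} are $M_f(\Lambda)=m_f(\Lambda)$ and
$L_f(\Lambda)=\ell_f(\Lambda)$. Write $HD$ for Hausdorff dimension, and set
\[
\Lambda_t=\{x\in\Lambda: m_f(x)\le t\},\qquad
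a=a(f,\psi)=\sup\{t: HD(\Lambda_t)<1\}.
\]
We prove the two phase transition theorems of Lima and Moreira \cite{LM}. In
both, $\Lambda_\psi$ is the hyperbolic continuation of the given horseshoe.

\begin{thmA}
Let $\varphi\in\Diff^2(M)$ have a horseshoe of dimension greater than $1$, and
let $k\ge1$. There are a neighbourhood $\U$ of $\varphi$, a residual set
$\mathcal R\subset\U$ and, for each $\psi\in\mathcal R$, a residual set
$H_\psi\subset C^k(M,\R)$ such that, for all $f\in H_\psi$ and $\delta>0$,
\[
HD\big(M_f(\Lambda_\psi)\cap(-\infty,a-\delta)\big)<1,\qquad
\inte\big(M_f(\Lambda_\psi)\cap(a,a+\delta)\big)\ne\emptyset .
\]
In particular the first set has Lebesgue measure zero.
\end{thmA}

\begin{corA}
For these $\psi$ and $f$, we have $a=\inf\big(\inte M_f(\Lambda_\psi)\big)$.
\end{corA}

\begin{thmB}
For the same $\psi$ and $f$ there is $\tilde a=\tilde a(f,\psi)\ge a$ such that,
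for all $\delta>0$,
\[
HD\big(L_f(\Lambda_\psi)\cap(-\infty,\tilde a-\delta)\big)<1,\qquad
\inte\big(L_f(\Lambda_\psi)\cap(\tilde a,\tilde a+\delta)\big)\ne\emptyset .
\]
\end{thmB}

The proof in \cite{LM} has two main parts. The first shows that generically no
subset of finite type has dimension exactly $1$. It uses real analytic
approximation and the analyticity theorems of Ruelle and Pollicott. We replace
it by the flow of one explicit vector field.

The second part produces the intervals. It adapts a theorem of Moreira and
Roma\~na \cite{MR}, which in turn depends on the theory of stable intersections
of Moreira and Yoccoz \cite{MY1,MY2}. The last two papers run to 120 pages, and
the real difficulty lies there. We prove what is needed from them directly, as
Theorem \ref{main}. The only facts we quote are Frostman's lemma and the
standard properties (H1)--(H4) of horseshoes stated below.

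Several ideas are borrowed. Limit geometries, recurrent compact sets, and the
plan of combining a Marstrand-type estimate with a random perturbation are due
to Moreira and Yoccoz \cite{MY1}. The averaging in Lemma \ref{lines} follows
Kaufman's proof of Marstrand's theorem \cite{Ka}. The insertion of a high
excursion into an orbit, and the passage from Markov to Lagrange values, come
from \cite{MR}. The approximation of $\Lambda_t$ by sets of finite type, with
their transient parts, comes from \cite{LM}.

The new point is the way slopes are handled. In \cite{MY1}, and in its conformal
extension \cite{AMZ}, a scale recurrence lemma keeps the renormalizations within
a large set of good slopes. We use just one good line for each sign of the
slope, and we return to it by means of a few periodic orbits with suitable
multipliers. This is affordable because we perturb at one scale and renormalize
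to a far smaller one.

The other theorems of \cite{LM} give an example with $a<\tilde a$ and treat the
conservative case and the beginning of the spectra. We do not discuss them here.

\subsection{Organization of the article}
Section 2 fixes notation and states Theorem \ref{main}. Section 3 shows how to
move dimensions and multipliers. Section 4 gives an open condition that yields
intervals, and Section 5 shows that it is dense, which proves Theorem
\ref{main}. Theorems A and B are deduced in Sections 6 and 7.

\section{Subhorseshoes and boxes}

A horseshoe is a Cantor set which is a transitive, locally maximal hyperbolic
set of saddle type. Fix a small $C^2$ neighbourhood $\U$ of $\varphi$ on which
$\Lambda=\Lambda_\psi$ is defined and has dimension greater than $1$. For the
following three facts see \cite[Chapter 4 and Appendices 1, 2]{PT} and
\cite{MM}.

\begin{enumerate}
\item[(H1)] $\Lambda$ has a Markov partition into disjoint rectangles. Its
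refinements by the dynamics have arbitrarily small diameter. Each of them
identifies $\Lambda$ with the bi-infinite paths, or \emph{itineraries}, in a
finite graph independent of $\psi$. If $\psi$ is replaced by a $C^1$-close map
$\tilde\psi$, the point with a given itinerary moves by
$O(d_{C^0}(\psi,\tilde\psi))$.
\item[(H2)] The stable and unstable laminations of $\Lambda$ extend to
foliations of a neighbourhood of $\Lambda$ which are $C^1$ with H\"older
derivative.
\end{enumerate}

A \textbf{subhorseshoe} $X$ is the set of bi-infinite paths in a strongly
connected subgraph of one of these graphs. It may be a periodic orbit. There are
countably many subhorseshoes. Let $d_u(X),d_s(X)\in[0,1]$ be the Hausdorff
dimensions of the intersections of $X$ with its local unstable and stable
leaves.

\begin{enumerate}
\item[(H3)] $d_u(X)$ and $d_s(X)$ are also box dimensions, they are continuous
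in $\psi$, and their sum is $HD(X)$. If $X$ is infinite, $d_u(X)$ is positive and
is the zero of the strictly decreasing function
\[
P(d)=\lim_n\frac1n\log\sum_{w\in W_n}|\lambda_w|^{-d}.
\]
Here $W_n$ is the set of loops of length $n$ at a fixed vertex of $X$, $n$ runs
over multiples of the period of the graph, and $\lambda_w$ is the unstable
multiplier of $\psi^n$ at the periodic point coded by $w$. The same formula for
$\psi^{-1}$ gives $d_s(X)$.
\end{enumerate}

\begin{lemma}\label{loops}
Let $X$ be infinite, let $\epsilon>0$, and let $n$ be a large multiple of the
period. If $\A\subset W_n$ omits at most $n^2$ loops, then the concatenations of
loops of $\A$ form a set whose stable and unstable dimensions are within
$\epsilon$ of those of $X$.
\end{lemma}

\begin{proof}
Let $0<d<d_u(X)$. The sum in (H3) grows exponentially and its terms are at most
$1$, so $\sum_{w\in\A}|\lambda_w|^{-d}$ is large. Bounded distortion gives
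$|\lambda_{w_1\cdots w_m}|\le C^m\prod|\lambda_{w_i}|$, with $C$ independent of
$n$. Thus the function $P$ of the horseshoe $\A^{\mathbb Z}$ of $\psi^n$ is
positive at $d$. The stable case is the same.
\end{proof}

\begin{corollary}\label{avoid}
Let $X$ be infinite and $z\in X$. There are subhorseshoes
$X_0\subset X\setminus\{z\}$ with $d_u(X_0)$ and $d_s(X_0)$ arbitrarily close to
$d_u(X)$ and $d_s(X)$.
\end{corollary}

\begin{proof}
Omit from $W_n$ the words of length $n$ that start at the positions
$0,\dots,n-1$ of the itinerary of $z$. The orbits of the remaining concatenations
form a compact transitive set that misses $z$. In a fine partition, the
rectangles meeting this set span a strongly connected subgraph of the graph of
$X$ that still misses $z$.
\end{proof}

\begin{definition}
Take a partition in which $X'$ and $X$ are subgraphs, and a finite path $c$ from
$X'$ to $X$, placed at fixed positions. The itineraries $\theta'c\,\theta$, where
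$\theta'$ is a left-infinite path in $X'$ and $\theta$ is a right-infinite path
in $X$, form a \textbf{box from $X'$ to $X$}. We allow $X'=X$.
\end{definition}

By (H2) and (H3), a box has dimension $d_u(X)+d_s(X')$. Its iterates are boxes,
and each of its nonempty relatively open subsets contains a box. Call a point
\textbf{regular} for $f$ if $Df$ vanishes there neither on $E^u$ nor on $E^s$.

\begin{theorem}\label{main}
There is a residual set $\mathcal R\subset\U$ with the following property. Let
$\psi\in\mathcal R$, and let $X,X'$ be subhorseshoes with $d_u(X)+d_s(X')\ge1$.
Then $d_u(X)+d_s(X')>1$. Moreover, $f(Z)$ contains an interval whenever $f$ is
$C^1$ and $Z$ is a box from $X'$ to $X$ that contains a regular point.
\end{theorem}

\section{Non-stability of dimensions and multipliers}

\begin{proposition}\label{dimension}
Every $\psi\in\U$ is a $C^2$ limit of diffeomorphisms for which $d_u(X)$ and
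$d_s(X)$ are strictly larger, for all infinite subhorseshoes $X$.
\end{proposition}

\begin{proof}
Fix a finite atlas. Cover $\Lambda$ by finitely many open sets with disjoint
closures and diameter less than $\epsilon$, and choose a chart and a point of
$\Lambda$ for each. In the chart, take the linear vector field centred at that
point with eigenvalue $-1$ on $E^u$ and $+1$ on $E^s$. Cutting these fields off,
we get a smooth field $V$ that agrees with them near $\Lambda$ and satisfies
$|V|=O(\epsilon)$. Let $V^t$ be its flow and put $\psi_t=V^t\circ\psi$. Then
$\psi_t\to\psi$ in $C^2$ as $t\to0$.

By (H1), the continuation $x_t$ of $x\in\Lambda$ is within $O(\epsilon t)$ of
$x$. Identify nearby tangent spaces by the charts, and use unit vectors of $E^u$
and $E^s$, for an adapted metric, as bases. Then $D\psi(x)$ is diagonal, and for
small $t>0$
\[
\big\|D\psi_t(x_t)-\operatorname{diag}(1-t,1+t)\,D\psi(x)\big\|\le\delta t,
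\]
where $\delta\to0$ as $\epsilon\to0$. Fix $\epsilon$ small. The cone
$|v_s|\le|v_u|$ is invariant under $D\psi_t$. On this cone the expansion of $v_u$
is at most $1-t/2$ times its unperturbed value. Hence $|\lambda_w|$ is multiplied
by at most $(1-t/2)^n$ for $w\in W_n$. So $P(d)$ increases by at least $dt/2$,
and its zero increases. The same argument applies to $\psi_t^{-1}$.
\end{proof}

Write $\|\cdot\|$ for the distance to the nearest integer.

\begin{lemma}\label{multipliers}
The following holds for a residual set of $\psi\in\U$. Let
$q,p_1,\dots,p_N\in\Lambda$ be fixed points of $\psi^n$ on distinct orbits. Let
$\lambda_i$ be the unstable multiplier of $\psi^n$ at $p_i$, let $\mu$ be that of
$\psi^{-n}$ at $q$, and put $\alpha_i=\log|\lambda_i|/\log|\mu|$. Then infinitely
many integers $T$ satisfy
\begin{equation}\label{digits}
\|T\alpha_i-T^{-i}\|<T^{-N-1}\qquad(1\le i\le N).
\end{equation}
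In particular, the $\alpha_i$ are irrational.
\end{lemma}

\begin{proof}
There are countably many choices of the points. For each choice and each $T_0$,
it is an open condition that \eqref{digits} holds for some $T\ge T_0$. It is also
dense. Indeed, it suffices to change each $\alpha_i$ by at most $1/T$, and we can
change $\lambda_i$ alone by composing $\psi$ with a cut-off homothety centred at
$p_i$. Finally, the case $N=1$ gives $0<\|T\alpha_i\|<2/T$ infinitely often,
which is impossible for a rational number.
\end{proof}

\section{A criterion for intervals}

This section is a version of the recurrent compact set criterion of \cite{MY1}.

\subsection{Affine coordinates}
Let $\A$ be a set of loops of length $n$ at a vertex of $X$. We call these loops
\emph{letters} and single out two of them, $p$ and $p_1$. A \emph{past} $\xi$ is
a left-infinite sequence of letters, and a \emph{future} $\theta$ is a
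right-infinite one. Together they define a point $[\xi.\theta]\in X$. Put
$\z=p^\infty$ and $\one=p_1^\infty$.

Each unstable leaf has a $C^2$ parameter, defined up to affine changes, in which
$\psi$ acts affinely (cf.\ \cite{KL}). Its density with respect to arc length is
\[
\prod_{i\ge1}\frac{\|D\psi|E^u(\psi^{-i}x_0)\|}{\|D\psi|E^u(\psi^{-i}x)\|},
\]
where $x_0$ is any point of the leaf. Let $\gamma_\xi$ be the affine
parametrization with $\gamma_\xi(0)=[\xi.\z]$ and $\gamma_\xi(1)=[\xi.\one]$.
Define $x_\xi(\theta)$ by $\gamma_\xi(x_\xi(\theta))=[\xi.\theta]$. This number is
a limit of ratios of signed lengths under backward iteration, so it depends only
on the dynamics near the orbits of $[\xi.\z]$, $[\xi.\one]$ and $[\xi.\theta]$.

The $x_\xi$ are the limit geometries of \cite{MY1}. The usual bounded distortion
estimate, applied to the product above, gives the following.

\begin{enumerate}
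\item[(H4)] $x_\xi(\theta)$ is continuous in $(\psi,\xi,\theta)$. There is
$\kappa<1$ such that, if $\xi$ and $\tilde\xi$ end in the same $j$ letters, then
$\gamma_\xi$ and $\gamma_{\tilde\xi}$ are $O(\kappa^j)$-close in $C^1$ on any
fixed bounded interval, and
\[
x_\xi(\theta)-x_\xi(\tilde\theta)=(1+O(\kappa^j))
\big(x_{\tilde\xi}(\theta)-x_{\tilde\xi}(\tilde\theta)\big).
\]
The constants are uniform on a $C^2$ neighbourhood of $\psi$.
\end{enumerate}

For a finite word $v$ put
\[
\Delta_\xi(v)=x_\xi(v\one)-x_\xi(v\z),\qquad
A_{\xi,v}(x)=x_\xi(v\z)+\Delta_\xi(v)\,x .
\]
Since $\psi$ acts affinely, $x_\xi(v\theta)=A_{\xi,v}(x_{\xi v}(\theta))$ and
$A_{\xi,vw}=A_{\xi,v}\circ A_{\xi v,w}$. We drop the index $\xi$ when
$\xi=p^{-\infty}$. Thus $A_{p^i}(x)=\lambda^{-i}x$, where $\lambda=\lambda_p$.

We make the same definitions for $\psi^{-1}$ and $X'$, reading words backwards in
time. They use an alphabet $\A'$ of loops of the same length $n$, with special
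letters $q$ and $q_1$, and they give $y_{\xi'}(\theta')$, $\Delta'_{\xi'}(v')$ and
$A'_{\xi',v'}$. Thus $A'_{q^j}(y)=\mu^{-j}y$, with $\mu$ as in Lemma
\ref{multipliers}. We always take $p$ and $q$ on different orbits. Let $L\ge1$
bound all the $|x_\xi|$ and $|y_{\xi'}|$.

\subsection{Recurrence}
Let $T$ be a positive integer and let $B$ be a compact set of invertible affine
maps $g(y)=sy+b$. A \emph{configuration} is a triple $(\xi,\xi',g)$ in which
$\xi$ ends in $p^T$, $\xi'$ ends in $q^T$, and $g\in B$.

\begin{definition}
We call $\psi$ \textbf{recurrent} for $(X,X')$ if the alphabets, the special
letters, $T$ and $B$ can be chosen so that $\inte B$ contains slopes of both
signs and the following holds. For every configuration there are words $v$ and
$v'$, ending in $p^T$ and $q^T$, such that
\begin{equation}\label{ren}
A_{\xi,v}^{-1}\circ g\circ A'_{\xi',v'}\in\inte B .
\end{equation}
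\end{definition}

The configurations form a compact set, and \eqref{ren} is an open condition on
$(\psi,\xi,\xi',g)$. So finitely many pairs $(v,v')$ suffice, and
\emph{recurrence is an open property of $\psi$}.

\begin{proposition}\label{criterion}
Suppose that $\psi$ is recurrent for $(X,X')$ and that $\log|\lambda|/\log|\mu|$
is irrational. If $f$ is $C^1$ and a box $Z$ from $X'$ to $X$ contains a regular
point, then $f(Z)$ contains an interval.
\end{proposition}

\begin{proof}
Regularity is an open condition. So there is a path $c$ such that all the points
$\theta'c\,\theta$, with $\theta\in\A^\N$ and $\theta'\in\A'^{\,\N}$, lie in $Z$
and are regular. By (H2) there is a $C^1$ function $F$ near $(0,0)$, with nonzero
partial derivatives, such that $f(\theta'c\,\theta)=F(x(\theta),y(\theta'))$ when
$x(\theta)$ and $y(\theta')$ are small. For $t$ near $t_0=F(0,0)$, the level set
$F=t$ is a graph $x=g_t(y)$. Put
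\[
G_{w,w'}=A_w^{-1}\circ g_t\circ A'_{w'} .
\]
By the \emph{tangent} of a function we mean its affine approximation at $0$.

The tangent of $G_{p^i,q^j}$ is
$y\mapsto\lambda^i\mu^{-j}Dg_t(0)\,y+\lambda^ig_t(0)$. The numbers
$\lambda^i\mu^{-j}$, with $i,j$ large and even, are dense in $(0,\infty)$. Also,
$t\mapsto g_t(0)$ is a local homeomorphism that vanishes at $t_0$. Hence we can
find arbitrarily large $i,j$ and an interval of values of $t$, arbitrarily close
to $t_0$, for which this tangent lies in $B$. We show that each such $t$ belongs
to $f(Z)$.

By compactness there is $\delta>0$ with the following property. For each
configuration $(\xi,\xi',g)$ we can choose $v,v'$ in \eqref{ren} so that the
tangent of $A_{\xi,v}^{-1}\circ G\circ A'_{\xi',v'}$ lies in $B$ for every $G$
that is $\delta$-close to $g$ in $C^1[-L,L]$.

If $w'$ begins with $q^j$, then $A'_{w'}[-L,L]$ is a tiny interval near $0$, on
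which $Dg_t$ varies by a factor close to $1$. So, for $j$ large, $G_{w,w'}$ is
$\delta$-close to its tangent whenever that tangent lies in $B$. Starting from
$(p^i,q^j)$, we can therefore extend $(w,w')$ indefinitely while keeping the
tangent in $B$. Along the way,
\[
g_t(y(w'\z))-x(w\z)=\Delta(w)\,G_{w,w'}(0)\longrightarrow0 .
\]
The limiting futures satisfy $x(\theta)=g_t(y(\theta'))$, that is,
$f(\theta'c\,\theta)=t$.
\end{proof}

\section{Density of recurrence}

\begin{proposition}\label{dense}
Suppose that $\psi$ satisfies the conclusion of Lemma \ref{multipliers} and that
$d_u(X)+d_s(X')>1$. Then $\psi$ is a $C^2$ limit of diffeomorphisms that are
recurrent for $(X,X')$.
\end{proposition}

The set $B$ will be a tiny neighbourhood of two lines. We cut the unstable Cantor
set into small pieces, called gates, and move each gate by an independent random
affine map. The word $v$ in \eqref{ren} crosses one gate, zooms in on a point of
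the line $x=g(y)$, and ends with a shorter part that restores the slope. A given
configuration fails with probability $e^{-cT^4}$, and only $e^{O(T^3)}$
configurations need to be examined.

\subsection{Alphabets and scales}
Fix $D$ with $1<D<d_u(X)+d_s(X')$, and an integer $N>12/(D-1)$. Both
subhorseshoes are infinite, since $d_u,d_s\le1$. Let $n$ be a large multiple of
both periods, and let $W_n,W_n'$ be the corresponding sets of loops. These sets
are exponentially large and most of their elements have least period $n$. So we
can choose $p,p_1,\dots,p_N\in W_n$ and $q\in W_n'$ on distinct orbits, with $p$
of least period $n$.

Remove $p_1,\dots,p_N$ and all cyclic shifts of $p$ from $W_n$. What remains is
the set $\mathcal C$ of \emph{core} letters. Put
$\A=\mathcal C\cup\{p,p_1,\dots,p_N\}$. Let $\A'$ be $W_n'$ without the cyclic
shifts of $p$, and take any other letter $q_1\ne q$ in it.

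Let $O\subset\Lambda$ be the open and closed set of itineraries that read $pp$
just before time $0$ and a core letter from time $0$ on. Any occurrence of $pp$
in a concatenation of letters covers a whole letter, which is then a cyclic shift
of $p$. Consequently:
\begin{equation}\label{visits}
\parbox{0.82\textwidth}{concatenations of letters of $\A'$ never visit $O$, and
concatenations of letters of $\A$ visit $O$ only when a core letter follows the
letter $p$.}
\end{equation}

Put $K=x(\mathcal C^\N)$ and $K'=y(\A'^{\,\N})$. By Lemma \ref{loops}, their
dimensions add up to more than $D$. Frostman's lemma \cite[Theorem 8.8]{Ma} says
that a compact set of dimension greater than $d$ carries a probability measure
giving mass $O(\varrho^d)$ to balls of radius $\varrho$. Applied to both factors,
it gives a probability measure $\nu_0$ on $K\times K'$ with
\begin{equation}\label{frostman}
\nu_0(B(z,\varrho))\le C\varrho^D\qquad\text{for all }z\text{ and }\varrho .
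\end{equation}

Let $T$ be a large integer satisfying \eqref{digits}, and put
\[
r=T^{-4/(D-1)},\qquad \eta=r^3,\qquad \rho=e^{-T^3},\qquad \tau=\rho^{(1+D)/2}.
\]
From now on constants do not depend on $T$, on the perturbation or on the
configuration. The symbol $\eps$ stands for any quantity that is $O(e^{-cT})$ for
some $c>0$. Note that $T^{-N}$ and $\eps$ are $o(\eta)$.

\subsection{The random perturbation}
Cut $\R$ into intervals of length $r$ and keep every fourth one, in such a way
that the kept intervals carry at least a quarter of the first marginal of
$\nu_0$. The kept intervals that meet $K$ are the \textbf{gates}. Let $\nu$ be
the restriction of $\nu_0$ to the points whose first coordinate lies in a gate.

Let $J$ be a compact interval slightly larger than the convex hull of
$x(\A^\N)$. Take a $C^2$ chart $(x,u)$ around the arc $\gamma_{p^{-\infty}}(J)$
in which $\gamma_{p^{-\infty}}(x)=(x,0)$. Then $K\times\{0\}\subset O$. By the
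Markov property, the preimages of the arc corresponding to the convex hull follow
the rectangles of $p$, so they miss $K\times\{0\}$. They converge to the orbit of
$p$. We may therefore choose $J$ so that
\begin{equation}\label{J}
\textstyle\bigcup_{i\ge1}\psi^{-i}(J\times\{0\})\text{ is at positive distance
from }K\times\{0\}.
\end{equation}

For each gate $I$, take a bump function $\beta_I$ of $C^2$ norm $O(r^{-2})$ that
equals $1$ on the $r/2$-neighbourhood of $I\times\{0\}$ and is supported in its
$r$-neighbourhood. These \emph{supports} are at least $r$ apart. Put $Q=10L$.
Independently for each gate, choose $\omega_I=(\omega_1,\omega_2)$ uniformly in
\[
\Omega=[-Q\eta,Q\eta]\times[-\eta/Q,\eta/Q].
\]
Let $h_\omega$ be the identity outside the supports, and define it on the support
of $\beta_I$ by
\[
h_\omega^{-1}(x,u)=\big(x+\beta_I(x,u)(\omega_1+\omega_2x),\,u\big).
\]
The map $\psi_\omega=\psi\circ h_\omega$ is $O(\eta)$-close to $\psi$ in $C^0$ and
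$O(r)$-close to it in $C^2$. It equals $\psi$ on a fixed neighbourhood of
$\Lambda\setminus O$. By \eqref{visits}, the functions $y_{\xi'}$ are unchanged.
The other objects carry a superscript $\omega$ when they refer to $\psi_\omega$.

Let $j$ be the least integer with $\kappa^j\le\tau$, so that $j\asymp T^3$. A
\emph{test past} consists of $p^{-\infty}$ followed by $j$ letters, the last $T$
of which are $p$. Test pasts $\xi'$ are defined in the same way with $q$.

\begin{lemma}\label{local}
Let $\xi$ be a test past. On $J$, the curve $\gamma^\omega_\xi$ is $\eps$-close
in $C^1$ to $x\mapsto(x,0)$. It depends only on the $\omega_I$ with $I$ in a set
$\mathcal G_\xi$ of at most $j$ gates.
\end{lemma}

\begin{proof}
The curve is determined by the dynamics near its backward orbit and near the
forward orbits of its points $[\xi.\z]$ and $[\xi.\one]$. These forward orbits
avoid $O$. For $\xi=p^{-\infty}$ the backward orbit avoids the supports by
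\eqref{J}, so the curve is unchanged. Now (H4) gives the first claim.

Apply (H4) also to $\xi$ with up to $T/2$ final letters deleted. It shows that
the first $nT/2$ preimages of the curve are $\eps$-close to those of
$J\times\{0\}$, so they avoid the supports. Every further preimage has length
$\eps$. By (H1), it lies within $O(\eta)$ of the corresponding $\psi$-preimage of
the unperturbed point $[\xi.\z]$. At most $j$ of the latter points belong to $O$,
and each is within $r/3$ of at most one support. Let $\mathcal G_\xi$ consist of
the gates found in this way.
\end{proof}

\subsection{The two lines}
Write $z=(x,y)$ and $\tilde z=(\tilde x,\tilde y)$. For $g(y)=sy+b$ put
\[
S_g=\{z:|x-g(y)|\le\eta\},\qquad
E_g=\iint\frac{d\nu(z)\,d\nu(\tilde z)}{|z-\tilde z|},
\]
where the integral is taken over the pairs that satisfy
\begin{equation}\label{cone}
z\in S_g,\qquad |z-\tilde z|\le3r,\qquad
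|(x-\tilde x)-s(y-\tilde y)|\le2\eta|z-\tilde z| .
\end{equation}

\begin{lemma}\label{lines}
For each sign there is $g_\pm(y)=s_\pm y+b_\pm$, with $1\le\pm s_\pm\le2$ and
$|b_\pm|\le4L$, such that
\[
\nu(S_{g_\pm})\ge c\eta,\qquad E_{g_\pm}\le Cr^{D-1}\nu(S_{g_\pm})^2 .
\]
\end{lemma}

\begin{proof}
We integrate over the allowed $(s,b)$. By Fubini's theorem,
$\int\nu(S_g)\ge\eta/2$. For a given pair of points, \eqref{cone} forces
$|y-\tilde y|\ge|z-\tilde z|/4$. It thus confines $s$ to an interval of length
$16\eta$, and then $b$ to an interval of length $2\eta$. Summing \eqref{frostman}
over dyadic annuli, we obtain $\int E_g\le C\eta^2r^{D-1}$. For a small constant
$c$, the function $\nu(S_g)-c\eta-c\,r^{1-D}\eta^{-1}E_g$ therefore has positive
integral. Any $g$ at which it is positive will do.
\end{proof}

Let $B_\pm$ be the set of maps $sy+b$ with $|s-s_\pm|\le\eta$ and
$|b-b_\pm|\le\eta$, and put $B=B_+\cup B_-$.

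\subsection{Restoring the slope}
The next lemma concerns only the unperturbed map.

\begin{lemma}\label{slope}
Let $z=(x,y)\in K\times K'$ and $1/2\le|s|\le3$. There are a sign $*$ and words
$v,v'$ with the following properties.
\begin{enumerate}
\item[(i)] $v$ consists of a nonempty core word, then a word in $p_1,\dots,p_N$,
then $p^{2T}$. The word $v'$ ends in $q^T$.
\item[(ii)] $x(v\z)=x+O(\rho)$, $y(v'\z)=y+O(\rho)$ and
$\rho e^{-CT^2}\le|\Delta(v)|\le C\rho$.
\item[(iii)] $s\,\Delta'(v')/\Delta(v)=s_*+o(\eta)$.
\end{enumerate}
For fixed $s$, the words are locally constant functions of $z$.
\end{lemma}

\begin{proof}
Write $x=x(\theta)$ and $y=y(\theta')$. Let $w$ and $w'$ be the shortest prefixes
of $\theta$ and $\theta'$ with $|\Delta(w)|\le\rho$ and $|\Delta'(w')|\le\rho$.
Both numbers are comparable to $\rho$. Put
\[
v=w\,p_1^{2Tm_1}\cdots p_N^{2Tm_N}p^{2T},\qquad v'=w'q^{2m},
\]
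where $T<m_i\le2T$ and $m\ge T$. Then (i) and (ii) hold.

We have $\Delta_\xi(vw)=\Delta_\xi(v)\Delta_{\xi v}(w)$ for all words. For a
letter $e$ and a past $\xi$ ending in $e^i$, (H4) gives
$\Delta_\xi(e)=\lambda_e^{-1}(1+O(\kappa^i))$. More generally, $\Delta_\xi(e)$ is
determined by the last $i$ letters of $\xi$ up to a factor $1+O(\kappa^i)$. These
errors are summable along each block of equal letters, so
\[
\Delta(v)=(1+\eps)\,c_1\rho\,\lambda^{-2T}\prod_i\lambda_i^{-2Tm_i},\qquad
\Delta'(v')=(1+\eps)\,c_2\rho\,\mu^{-2m},
\]
where $|c_1|,|c_2|\asymp1$ and $c_1,c_2$ do not depend on the $m_i$ or on $m$.
The exponents are even, so the sign $*$ of $s\Delta'(v')/\Delta(v)$ does not
depend on them either. Moreover
\[
\log\frac{s\,\Delta'(v')}{s_*\Delta(v)}
=2\log|\mu|\,\Big(c_3+\sum_im_iT\alpha_i-m\Big)+\eps ,
\]
where $c_3=O(T)$ is independent of the $m_i$ and $m$.

By \eqref{digits}, $\sum m_iT\alpha_i\equiv\sum m_iT^{-i}+O(T^{-N})$ modulo $1$.
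The sums $\sum m_iT^{-i}$ run through all multiples of $T^{-N}$ modulo $1$, as one
sees by expanding in base $T$. So we can choose the $m_i$, and then the integer
$m$, to make the bracket $O(T^{-N})$. This $m$ is comparable to $T^2$, so it is
allowed.
\end{proof}

\subsection{Crossing a gate}
Fix a configuration $(\xi,\xi',g)$ in which $\xi,\xi'$ are test pasts and
$g(y)=sy+b$ lies in $B_\pm$. Put $S=S_{g_\pm}$. We condition on the $\omega_I$
with $I\in\mathcal G_\xi$. By Lemma \ref{local}, this freezes the curve
$\gamma^\omega_\xi=(\gamma_1,\gamma_2)$.

The local stable leaf of $\psi$ through $(x(\theta),0)$ is a graph
$x=\phi_\theta(u)$. By (H2), for $u$ and $\tilde u$ of size $\eps$,
\begin{equation}\label{leaves}
\phi_\theta(u)-\phi_{\tilde\theta}(\tilde u)
=(1+\eps)\big(x(\theta)-x(\tilde\theta)\big)+O(|u-\tilde u|).
\end{equation}
Let $z=(x,y)\in S\cap(K\times K')$, with $x$ in a gate $I$. Take $v,v',*$ from
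Lemma \ref{slope} and define
\[
\chi=g\big(y_{\xi'}(v'\z)\big)-b_*\Delta(v),\qquad
U=\gamma_1(\chi),\qquad V=\phi_{v\z}(\gamma_2(\chi)).
\]
The number $\chi$ is where we would like $x^\omega_\xi(v\z)$ to be. It equals
$x+O(\eta)$, so it lies in $J$. We say that $(\omega_1,\omega_2)\in\Omega$
\textbf{hits} $z$ if
\begin{equation}\label{hit}
|U-\omega_1-(1+\omega_2)V|\le\tau .
\end{equation}
Since $U$ and $V$ are frozen, this condition describes a strip in $\Omega$.

\begin{lemma}\label{success}
Suppose that $I\notin\mathcal G_\xi$ and that $\omega_I$ hits $z$. Then both
coefficients of $(A^\omega_{\xi,v})^{-1}\circ g\circ A'_{\xi',v'}$ are within
$\eta/2$ of those of $g_*$.
\end{lemma}

\begin{proof}
Let $\theta$ be $v\z$ or $v\one$, and let $\zeta$ be the point $[\xi.\theta]$ of
$\psi_\omega$. By \eqref{visits} and Lemma \ref{slope}(i), its itinerary does not
visit $O$ at positive times. So the forward $\psi_\omega$-orbit of $\zeta$ is,
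from time $1$ on, the $\psi$-orbit of $h_\omega(\zeta)$. By (H1) this orbit stays
close to the unperturbed orbit with the same itinerary. Hence $h_\omega(\zeta)$
lies on the graph of $\phi_\theta$. Its second coordinate is $\eps$, so
$\beta_I=1$ there. It follows that $x^\omega_\xi(\theta)$ is a zero of
\[
\Phi_\theta(t)=\gamma_1(t)-\omega_1-(1+\omega_2)\,\phi_\theta(\gamma_2(t)).
\]
By Lemma \ref{local}, this function has derivative $1+\eps$ on $J$. Condition
\eqref{hit} says that $|\Phi_{v\z}(\chi)|\le\tau$, so
$|x^\omega_\xi(v\z)-\chi|\le2\tau$.

Subtracting the equations for $v\one$ and $v\z$ and using \eqref{leaves}, we get
$\Delta^\omega_\xi(v)=(1+\omega_2+\eps)\Delta(v)$. By (H4),
$\Delta'_{\xi'}(v')=(1+\eps)\Delta'(v')$. By Lemma \ref{slope}(ii),
$\tau/|\Delta(v)|=o(\eta)$. The two coefficients are therefore
\[
\frac{s\,\Delta'_{\xi'}(v')}{\Delta^\omega_\xi(v)}=\frac{s_*}{1+\omega_2}+o(\eta),
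\qquad
\frac{g(y_{\xi'}(v'\z))-x^\omega_\xi(v\z)}{\Delta^\omega_\xi(v)}
=\frac{b_*}{1+\omega_2}+o(\eta).
\]
We conclude because $|s_*|,|b_*|\le4L$ and $|\omega_2|\le\eta/(10L)$.
\end{proof}

\begin{lemma}\label{second}
Let $\pi_I$ be the probability that a uniform element of $\Omega$ hits some point
of $S\cap(K\times K')$ with first coordinate in the gate $I$. Then
$\sum_I\pi_I\ge cT^4$.
\end{lemma}

\begin{proof}
Let $Y_I$ be the $\nu$-measure of the set of such points that are hit. By (H4),
Lemmas \ref{local} and \ref{slope}, and \eqref{leaves}, we have $U=g(y)+\eps$ and
$V=x+\eps$. For two points $z,\tilde z$ the same facts give
\begin{equation}\label{differences}
\begin{aligned}
U-\tilde U&=s(y-\tilde y)+\eps|z-\tilde z|+O(\rho),\\
V-\tilde V&=x-\tilde x+\eps|z-\tilde z|+O(\rho).
\end{aligned}
\end{equation}

\emph{First moment.} For $z\in S$ we have $|U-V|\le(L+3)\eta$. So, for every
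$\omega_2$, the values of $\omega_1$ that satisfy \eqref{hit} form an interval of
length $2\tau$ inside $[-Q\eta,Q\eta]$. Each point is thus hit with probability
$\tau/(Q\eta)$, and
\[
\sum_I\mathbb EY_I=\frac{\tau}{Q\eta}\,\nu(S).
\]

\emph{Second moment.} By \eqref{frostman}, the pairs with
$|z-\tilde z|\le\rho/\eta^2$ contribute at most $C(\tau/\eta)(\rho/\eta^2)^D$ to
$\sum_I\mathbb EY_I^2$. This is $o(\tau^2r^{D-1})$, because $\rho^D/\tau=\eps$.

For the other pairs, the error terms in \eqref{differences} are
$o(\eta)|z-\tilde z|$, and so is $\tau$. Suppose that such a pair lies over one
gate and that both points are hit. Subtracting the two conditions \eqref{hit}, and
using $|s-s_\pm|\le\eta$ and $|\omega_2|\le\eta/Q$, we find
\[
|(x-\tilde x)-s_\pm(y-\tilde y)|\le2\eta|z-\tilde z| .
\]
Since $|s_\pm|\ge1$, it follows that $|z-\tilde z|\le3|x-\tilde x|\le3r$. Thus the
pair satisfies \eqref{cone} for $g_\pm$, and $|V-\tilde V|\ge|z-\tilde z|/4$. The
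two strips \eqref{hit} meet in a parallelogram of area $4\tau^2/|V-\tilde V|$,
while $\Omega$ has area $4\eta^2$. Hence, by Lemma \ref{lines},
\[
\sum_I\mathbb EY_I^2\le\frac{4\tau^2}{\eta^2}E_{g_\pm}+o(\tau^2r^{D-1})
\le C\,\frac{\tau^2}{\eta^2}\,r^{D-1}\nu(S)^2 .
\]

Finally, $\mathbb EY_I\le(\pi_I\,\mathbb EY_I^2)^{1/2}$, and the Cauchy--Schwarz
inequality gives
\[
\sum_I\pi_I\ge\frac{(\sum_I\mathbb EY_I)^2}{\sum_I\mathbb EY_I^2}
\ge c\,r^{1-D}=cT^4 .\qedhere
\]
\end{proof}

\subsection{Conclusion}

\begin{proof}[Proof of Proposition \ref{dense}]
Choose a $\tau$-dense subset of $B$ with $O(\tau^{-2})$ elements. A \emph{test
configuration} consists of two test pasts and an element of this subset. There
are $e^{O(T^3)}$ test configurations.

Fix one and condition on the gates in $\mathcal G_\xi$. The other gates are
independent. By Lemma \ref{second}, the probability that none of them hits a
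point is at most
\[
\prod_{I\notin\mathcal G_\xi}(1-\pi_I)\le\exp(j-cT^4).
\]
Since $j=O(T^3)$, for large $T$ there is an $\omega$ for which Lemma
\ref{success} applies to every test configuration.

Now take any configuration. Choose a test configuration whose pasts have the same
last $j$ letters and whose line is within $\tau$, and use its words $v,v'$. By
(H4), the values of $x^\omega_\xi$ and $y_{\xi'}$ for the two configurations
differ by $O(\tau)$. So the coefficients of the map in \eqref{ren} differ by
$O(\tau/|\Delta(v)|)=o(\eta)$, and \eqref{ren} holds. Thus $\psi_\omega$ is
recurrent. It tends to $\psi$ in $C^2$ as $T\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
For a pair $(X,X')$, consider the maps $\psi\in\U$ for which either
$d_u(X)+d_s(X')<1$, or this sum exceeds $1$ and $\psi$ is recurrent. They form an
open set. It is dense by Proposition \ref{dimension}, Lemma \ref{multipliers} and
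Proposition \ref{dense}, applied in this order. Let $\mathcal R$ be the
intersection of these countably many sets with the residual set of Lemma
\ref{multipliers}. Proposition \ref{criterion} completes the proof.
\end{proof}

\section{The phase transition for the Markov spectrum}

Fix $\psi\in\mathcal R$. Let $H_\psi$ be the set of $f\in C^k(M,\R)$ such that
\begin{enumerate}
\item[(a)] every point whose itinerary is eventually periodic in both directions
is regular;
\item[(b)] $f$ has a unique maximum point on each subhorseshoe.
\end{enumerate}
This set is residual. Indeed, (a) consists of countably many open and dense
conditions. For (b), the functions whose maximum set on a given subhorseshoe has
diameter less than $1/m$ form an open set. This set is dense, since we can add a
small bump with a strict maximum at one of the maximum points.

Fix $f\in H_\psi$. By (a), every box contains a regular point.

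\begin{lemma}\label{sandwich}
For $t<t'$ there is a subgraph $G$ whose bi-infinite paths form a set $Y$ with
$\Lambda_t\subset Y\subset\Lambda_{t'}$. Every orbit with $\ell_f\le t$ is
eventually a path in $G$.
\end{lemma}

\begin{proof}
Take a partition such that $f$ oscillates by less than $t'-t$ on each rectangle,
and let $G$ be spanned by the rectangles that meet $\Lambda_t$. If
$\ell_f(x)\le t$, then the $\omega$-limit set of $x$ lies in $\Lambda_t$. So the
orbit of $x$ eventually stays in these rectangles.
\end{proof}

\begin{lemma}\label{excursion}
Suppose that a subgraph $G$ contains $X'$, $X$ and a path from $X'$ to $X$, and
that $d_u(X)+d_s(X')\ge1$. Then there are subhorseshoes $X_0'\subset X'$ and
$X_0\subset X$, equal if $X'=X$, and a box $Z$ from $X_0'$ to $X_0$ made of paths
in $G$, such that $f(Z)$ contains an interval and
\[
m_f(x)=f(x)>\max f|_{X_0\cup X_0'}\qquad\text{for all }x\in Z .
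\]
\end{lemma}

\begin{proof}
By Theorem \ref{main} the sum of the dimensions exceeds $1$, so $X$ and $X'$ are
infinite. By Corollary \ref{avoid}, we can choose $X_0$ and $X_0'$ that miss the
maximum points of $f$ on $X$ and $X'$, with $d_u(X_0)+d_s(X_0')>1$. Let $z$ be
the higher of these two maximum points. By (b), there is a number $h$ with
$\max f|_{X_0\cup X_0'}<h<f(z)$.

Join $X_0'$ to $X_0$ by a path in $G$ that runs through a long central block of
the itinerary of $z$. This gives a box $Z_0$ on which $f>h$. As $|i|\to\infty$,
the sets $\psi^i(Z_0)$ approach $X_0\cup X_0'$ uniformly. Hence there is $m$ such
that
\[
m_f=\max_{|i|\le m}f\circ\psi^i\qquad\text{on }Z_0 .
\]
The finitely many closed sets $\{m_f=f\circ\psi^i\}$, $|i|\le m$, cover $Z_0$. One
of them has nonempty interior in $Z_0$, so it contains a box $Z_1$. Put
$Z=\psi^i(Z_1)$ for that $i$. Then $m_f=f>h$ on $Z$, and $f(Z)$ contains an
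interval by Theorem \ref{main}.
\end{proof}

\begin{proof}[Proof of Theorem A and Corollary A]
The number $a$ is finite, because $\Lambda_t$ is empty for very negative $t$ and
equals $\Lambda$ for large $t$. A Markov value is attained by $f$ on the closure
of the orbit, so $M_f(\Lambda)\cap(-\infty,t]\subset f(\Lambda_t)$. Since $f$ is
Lipschitz, this set has dimension less than $1$ when $t<a$.

Let $a<t<t'<a+\delta$, and take $G$ and $Y$ from Lemma \ref{sandwich}. Then
$HD(Y)\ge HD(\Lambda_t)\ge1$. A bi-infinite path in $G$ begins in one strongly
connected component and ends in one. So $Y$ is a countable union of boxes between
finitely many pairs of components. Hence some components $X'$ and $X$, joined by
a path, satisfy $d_u(X)+d_s(X')\ge1$. Lemma \ref{excursion} gives an interval in
$m_f(Y)\subset M_f(\Lambda)\cap(-\infty,t']$. Its interior lies to the right of
$a$, because $M_f(\Lambda)\cap(-\infty,a)$ has measure zero. This proves the
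theorem, and the corollary follows at once.
\end{proof}

\section{The phase transition for the Lagrange spectrum}

A Lagrange value depends only on the component in which the orbit ends. This
suggests the definition
\[
\tilde a=\inf\{t:\Lambda_t\text{ contains a subhorseshoe of dimension at least }1\}.
\]
Clearly $a\le\tilde a<\infty$.

\begin{proof}[Proof of Theorem B]
Let $t<t'<\tilde a$, and take $G$ from Lemma \ref{sandwich}. If $\ell_f(x)\le t$,
the itinerary of $x$ eventually stays in one strongly connected component $X$ of
$G$, and so $\ell_f(x)\in f(X)$. There are finitely many components. Each lies in
$\Lambda_{t'}$ and hence has dimension less than $1$. Therefore
$HD(L_f(\Lambda)\cap(-\infty,t])<1$.

Now let $\tilde a<t<\tilde a+\delta$, and take a subhorseshoe $X\subset\Lambda_t$
with $HD(X)\ge1$. Apply Lemma \ref{excursion} with $X'=X$ and with $G$ the graph
of $X$. We claim that $f(Z)\subset L_f(\Lambda)$.

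Let $x\in Z$. Both tails of its itinerary are paths in the strongly connected
graph of $X_0$. So we can concatenate longer and longer central blocks of this
itinerary, linking them by paths in $X_0$. The result is the forward itinerary of
a point $x^*\in X$. The $\omega$-limit set of $x^*$ contains $x$, and each of its
points lies on the orbit of $x$ or in $X_0$. Since
$f(x)=m_f(x)>\max f|_{X_0}$, we get $\ell_f(x^*)=f(x)$, as claimed.

Thus $L_f(\Lambda)\cap(-\infty,t]$ contains an interval. By the first paragraph,
its interior lies to the right of $\tilde a$.
\end{proof}

\end{document}
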